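\documentclass[10pt,oneside,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
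\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Real}{Re}

\title[Blow-up by conservative noise]{Blow-up by conservative noise for the defocusing Schr\"odinger equation with fluctuating nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that solutions to
\[
\d u\,=\,i\bigl[\Delta u+\lambda|u|^{p-1}u\bigr]\,\d t\,+\,i|u|^{(q-1)/2}u\circ\d W
\]
on $\R^3$ can blow up in finite time although the deterministic nonlinearity is defocusing or absent, both exponents are energy-subcritical and the mass is conserved. For every $\lambda\in\R$, every $p\in[2,5)$ and every $q<5$ close enough to $5$, we construct a real-valued noise with small, time-independent coefficients and a smooth initial value for which blow-up occurs with probability arbitrarily close to one. The noise belongs to the class for which Sauerbrey and van Winden proved local well-posedness in $H^1$, so their global results do not extend to the whole defocusing subcritical range. The singularity is produced by a cascade. At each of its stages the It\^o correction of a finely correlated noise acts as a damping, and rare fluctuations of a coarser noise amplify the flux of mass towards the origin.
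\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the stochastic nonlinear Schr\"odinger equation
\begin{equation}\label{SNLS}\tag{SNLS}
\d u\,=\,i\bigl[\Delta u+\lambda|u|^{p-1}u\bigr]\,\d t\,+\,i|u|^{(q-1)/2}u\circ\d W,\qquad u(0)=u_0,
\end{equation}
on $\R^3$. The noise is $W=\sum_k\phi_k\beta_k$, with independent Brownian motions $\beta_k$ and real-valued functions $\phi_k$ of $x$. It only rotates the phase of $u$, and therefore changes neither the mass nor the potential energy. Without noise, all $H^1_x$-solutions are global if $\lambda\le0$ and $p<5$, see \cite{kato}. It is natural to expect that this persists as long as the noise is energy-subcritical too, that is, for $q<5$. We prove that it does not.

\subsection{State of the art}
For linear noise ($q=1$), global well-posedness of defocusing, energy-subcritical equations goes back to de Bouard and Debussche \cite{dBD03} and to Barbu, R\"ockner and Zhang \cite{BRZ16}. Nonlinear noise was treated in $L^2_x$ by Hornung \cite{hornung}. The following recent result covers all energy-subcritical exponents; we state it for $\R^3$.

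\begin{theorem}[{\cite[Theorems 1.1 and 3.8, Proposition 5.1]{SvW}}]\label{thm:SvW}
Let $p,q\in[1,5)$ and $u_0\in H^1_x$, and let the $\phi_k$ be real-valued with
\begin{equation}\label{eq:class}
(\phi_k)_k\in L^\infty(\R^3;\ell^2),\qquad(\nabla\phi_k)_k\in L^\nu(\R^3;\ell^2)\quad\text{for some }\nu\ge3.
\end{equation}
Then \eqref{SNLS} has a unique maximal mild solution $u\in C([0,\tau);H^1_x)$. Its mass is constant, and its $H^1_x$-norm is unbounded on $\{\tau<\infty\}$. Moreover, $\tau=\infty$ almost surely if $q=1$ and $\lambda\le0$, or if $p,q<7/3$.
\end{theorem}

As observed in \cite[Section 5]{SvW}, the It\^o expansion of the energy does not yield a closed estimate in any obvious way when $q>1$. Global existence in the remaining defocusing cases is left open there.

To our knowledge, all known blow-up results for \eqref{SNLS} rely on a focusing deterministic nonlinearity. In \cite{dBD05}, a non-degenerate linear noise is shown to drive regular solutions of the focusing mass-supercritical equation to blow-up with positive probability. Quantitative statements and further cases can be found in \cite{FanWang,MR1,MR2}. In the opposite direction, non-conservative noise can prevent blow-up \cite{BRZ17,BFMZ,SZZ}. For the deterministic defocusing equation, blow-up has been obtained for energy-supercritical powers \cite{MRRS,OpenAI}. Explosion caused by the noise alone is classical for the heat equation with superlinear space-time white noise \cite{MS,mueller}. The arguments there rest on positivity and comparison, neither of which is available here.

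\subsection{Statement of the main result and discussion}

\begin{theorem}\label{thm:main}
For every $p\in[2,5)$ there is $q_*<5$ with the following property. Let $\lambda\in\R$, $q\in[q_*,5)$ and $\varepsilon>0$. Then there are radial functions $u_0\in C_c^\infty(\R^3)$ and $\phi_k\in C_c^\infty(\R^3\setminus\{0\};\R)$, $k\in\N$, with
\[
\|u_0\|_{L^2_x}+\|(\phi_k)_k\|_{L^\infty(\R^3;\ell^2)}+\|(\nabla\phi_k)_k\|_{L^3(\R^3;\ell^2)}\,\le\,\varepsilon,
\]
such that the maximal solution to \eqref{SNLS} satisfies $\P[\tau\le\varepsilon]\ge1-\varepsilon$.
\end{theorem}

We add some comments on the scope of the theorem.
\begin{enumerate}[label=(\roman*)]
\item It includes the defocusing cubic equation and the case $\lambda=0$. In both, the singularity is due to the noise alone. The blow-up is pathwise and not merely a divergence of moments.
\item The coefficients $\phi_k$ are deterministic and do not depend on time. The initial value is a multiple of a dilate of an arbitrary radial profile, and it is large in $H^1_x$. For $\lambda=0$, rescaling shows that every non-zero radial $u_0\in C_c^\infty(\R^3)$ blows up under a suitable noise, see Remark \ref{rem:scaling}.
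\item The noise is built for the purpose. It is smooth away from the origin and satisfies \eqref{eq:class} also for some $\nu>3$, but it is not Lipschitz at the origin. We do not compute $q_*$, and we treat only three dimensions.
\item The exponents $p=3$, $q=5$ describe a Gross--Pitaevskii equation with fluctuating coupling constant. The restriction $q<5$ enters our proof only through Theorem \ref{thm:SvW}. For $q=5$ the same proof therefore excludes global radial mild solutions with constant mass and continuous paths in $H^1_x$.
\end{enumerate}

\subsection{Strategy to prove blow-up}\label{SS:strategy}
We write $q=2a+1$. The noise lives on a sequence of disjoint spherical shells shrinking to the origin, which we call stages. Each stage carries two kinds of coefficients.

The first kind consists of independent noises on very thin layers. Long waves feel them only through the It\^o correction, which is a nonlinear damping. The mass removed by this damping is re-emitted as short Gaussian waves, and half of it travels inwards to the next stage. In $\R^3$, a spherical wave with mass flux $\Phi$ and wavelength $L$ reaches the amplitude $(\Phi/L)^{1/2}$ at its focus. At constant flux this is exactly the energy-critical scaling. To go below $q=5$, the flux has to grow like a negative power of $L$ along the cascade.

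This growth comes from the second kind of coefficients, a finite chain of weak, chirped gratings. A suitable fluctuation of one grating turns a part of the wave into a short pulse with larger flux, which is focused onto the next grating. Thus a gain by a factor $P$ occurs with probability at least $P^{-C}$. Since the incoming wave lasts much longer than a single attempt, one of the attempts succeeds with high probability. The difficulty is that failed attempts leave large waves behind, about which little is known. Here the damping is used a second time: it dominates the gratings and makes the stage dissipative in $H^1$, so that most attempts start from a quiet state.

We first prove this amplification for an exactly damped equation. We then show that the true solution is close to the damped one on time average, up to the first time at which some stage is overloaded. Finally, no stage can be the first to be overloaded, because its successor would be overloaded earlier. This leaves blow-up as the only possibility.

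Several of these ideas have precedents. Cascades of rare peaks are the mechanism in \cite{MS,mueller}, and steering the solution by the noise is central to \cite{dBD05}. That a small-scale Stratonovich noise acts through its It\^o correction as a dissipation is known from \cite{galeati,FGL}, where it serves in \cite{FGL} to delay blow-up. Gaussian limits for Schr\"odinger equations with a white-in-time potential are studied in \cite{GK}. Designing a blow-up as a sequence of stages, each of which switches on the next, follows \cite{tao}.

\subsection{Outlook: Smooth noise and the critical exponent}
For $\lambda=0$, the infimum of the exponents $q$ for which blow-up can occur lies in $[7/3,5)$ by Theorems \ref{thm:SvW} and \ref{thm:main}. Our method does not identify it.

\begin{problem}
Determine this infimum. Is there an exponent $q<5$ for which blow-up occurs with a spatially constant noise?
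\end{problem}

\subsection{Organization of the manuscript}
Section \ref{sec:notation} reduces the problem to one space dimension, and Section \ref{sec:linear} collects linear estimates. The damped equation is analyzed in Section \ref{sec:damped}. In Section \ref{sec:apriori} we construct the noise and prove a priori estimates. The proof of Theorem \ref{thm:main} is completed in Section \ref{sec:blowup}.

\section{Notation}\label{sec:notation}

Throughout, $a\in[3/2,2]$ and
\[
G(z)=|z|^az,\qquad H(z)=|z|^{2a}z,\qquad\gamma=\tfrac{2a+1}{2a+2}\le\tfrac56.
\]
A constant is called absolute if it can be chosen independently of all parameters, including $a$. For radial $u_0$ and $\phi_k$ the solution is radial, by uniqueness. The odd function $v(t,r)=r\,u(t,|r|)$, $r\in\R$, then solves the It\^o equation
\begin{equation}\label{eq:v}
\d v=\Bigl[iv_{rr}+i\lambda|r|^{1-p}|v|^{p-1}v-\tfrac12\sum_k|r|^{-2a}\phi_k^2H(v)\Bigr]\d t+i\sum_k|r|^{-a}\phi_kG(v)\,\d\beta_k,
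\end{equation}
and $\|v\|_{H^1(\R)}$ is a constant multiple of $\|u\|_{H^1_x}$. From now on functions are defined on $\R$, and $\|\cdot\|_b$ is the norm of $L^b(\R)$ or of $L^b(\R;\ell^2)$. We write $S(t)=e^{it\partial_r^2}$ for the free group, whose kernel is $(4\pi it)^{-1/2}e^{i(r-y)^2/4t}$.

We fix an even mollifier $\varphi\in C_c^\infty(-1,1)$ and set $\varphi_\rho=\rho^{-1}\varphi(\cdot/\rho)$. We also fix $0\le\chi\in C_c^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\chi(\cdot-k)^2=1$ and put $\chi_k(r)=\chi(|r|-k)$ for $k\ge1$.

Let $D_hF=F(\cdot+h)-F$. For a random function $F$ and a moment exponent $m\ge10$ we abbreviate
\[
[F]_R=\bigl\|\|F\|_{L^2(-R,R)}\bigr\|_{L^m(\Omega)},\qquad[F]_{R,h}=[D_hF]_R.
\]
An odd function has mean zero on $(-R,R)$, and hence
\begin{equation}\label{eq:poincare}
[F]_R\lesssim\sup_{0<h\le2R}[F]_{R,h}\qquad\text{for odd }F.
\end{equation}
Stochastic convolutions are estimated by the Burkholder--Davis--Gundy inequality in Hilbert spaces, followed by Minkowski's inequality. We do this without further mention, and implicit constants may depend on $m$.

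\section{Linear estimates}\label{sec:linear}

Plancherel's theorem in the time variable gives the local smoothing estimates
\begin{equation}\label{eq:kato}
\int_\R|\partial_rS(t)F(r)|^2\,\d t\lesssim\|F\|_{H^{1/2}}^2,\qquad\int_\R|S(t)F(r)|^2\,\d t\lesssim|r|\,\|F\|_2^2,
\end{equation}
the second one for odd $F$. The endpoint Strichartz estimate of \cite{KT} on $\R^3$, applied to $F(|x|)/|x|$, and its dual read
\begin{equation}\label{eq:KT}
\bigl\||r|^{-2/3}S(t)F\bigr\|_{L^2_tL^6_r}\lesssim\|F\|_2,\qquad\Bigl\|\int S(-t)\sH(t)\,\d t\Bigr\|_2\lesssim\bigl\||r|^{2/3}\sH\bigr\|_{L^2_tL^{6/5}_r}
\end{equation}
for odd $F$ and $\sH$. We also use the identity
\begin{equation}\label{eq:comm}
\partial_rS(t)F=\tfrac i{2t}\bigl(rS(t)F-S(t)(rF)\bigr).
\end{equation}

\begin{lemma}[Fixed time bounds]\label{lem:fixed}
Let $F$ be odd, scalar or $\ell^2$-valued, and supported in $[-R',R']$. Let $R\ge R'$, $|h|\le2R$, $t>0$ and $(b,b',\beta)\in\{(2,2,0),(6/5,6,1/3)\}$. Then
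\begin{align}
\|D_hS(t)F\|_{L^{b'}(-R,R)}&\lesssim t^{-\beta}\min\{1,R|h|/t\}\|F\|_b,\label{eq:fixed1}\\
\|S(t)F\|_{L^{b'}(-R,R)}&\lesssim t^{-\beta}\min\{1,RR'/t\}\|F\|_b.\label{eq:fixed2}
\end{align}
\end{lemma}

\begin{proof}
The dispersive estimate $\|S(t)F\|_{b'}\lesssim t^{-\beta}\|F\|_b$ and \eqref{eq:comm} give $\|\partial_rS(t)F\|_{L^{b'}(-3R,3R)}\lesssim Rt^{-1-\beta}\|F\|_b$, regardless of parity. This implies \eqref{eq:fixed1}. For \eqref{eq:fixed2}, note that $F$ is the derivative of a function supported in $[-R',R']$ with norm at most $2R'\|F\|_b$.
\end{proof}

\subsection{Convolutions with localized sources}

\begin{definition}[Sources]
A \emph{source of size $A$ and radius $R'$} is a progressively measurable process which is odd in $r$, supported in $[-R',R']$, and of one of the following two types.
\begin{enumerate}[label=(\roman*)]
\item A \emph{drift source} $\sH$ satisfies $(R')^{2/3}\|\sH(t)\|_{6/5}\le A$. Its \emph{wave} is $Z(t)=\int_0^tS(t-t')\sH(t')\,\d t'$.
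\item A \emph{noise source} $\sF=(\sF_k)_k$ satisfies $\|\sF(t)\|_2\le A$. Its \emph{wave} is $Z(t)=\sum_k\int_0^tS(t-t')\sF_k(t')\,\d\beta_k$.
\end{enumerate}
\end{definition}

\begin{lemma}[A source seen from outside]\label{lem:outside}
For a source of size $A$ and radius $R'\le R$, and for $0<h\le2R$, we have
\[
[Z(t)]_{R,h}^2\lesssim A^2R\min\bigl\{h,\,R'\log\bigl(2+t/(RR')\bigr)\bigr\}.
\]
\end{lemma}

\begin{proof}
For a noise source, integrate the squares of \eqref{eq:fixed1} and \eqref{eq:fixed2} with $b=2$ in time.

For a drift source, the times $t-t'\le Rh$ contribute $A(Rh)^{1/2}$ by \eqref{eq:KT}. For the other times we bound the derivative on $(-3R,3R)$ using \eqref{eq:comm}. The first term there is $\lesssim RA(Rh)^{-1/2}$ by \eqref{eq:KT}. By the dispersive estimate, the second one is
\[
\lesssim R^{1/3}\int_{Rh}^\infty t^{-4/3}\,\d t\,(R')^{1/3}A\lesssim A(R'/h)^{1/3}.
\]
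Multiplying by $h$ gives the first bound.

For the second bound we test $Z(t)$ against an odd function $F$ supported in $[-3R,3R]$. On $\R^3$, the function $e^{i|x|^2/4t}e^{-it\Delta}(F(|x|)/|x|)$ has Fourier support in a ball of radius $CR/t$. Bernstein's and H\"older's inequalities thus yield
\[
\bigl\||r|^{-2/3}S(-t)F\bigr\|_{L^6(-R',R')}\lesssim\min\{1,RR'/t\}^{1/2}\bigl\||r|^{-2/3}S(-t)F\bigr\|_6.
\]
We conclude by the Cauchy--Schwarz inequality in time and \eqref{eq:KT}.
\end{proof}

\begin{lemma}[A source seen from inside]\label{lem:inside}
Consider a source of radius $R'$ whose increments $D_y$ are bounded by $\fm(|y|)$ in $L^m(\Omega;L^{6/5})$, for all times and all $y$. Let $R\le R'$ and $0<h\le2R$.
\begin{enumerate}[label=(\alph*)]
\item For a drift source and $\fm(y)=cy^\beta$ with $\beta\in[0,1/4]$, we have $[Z(t)]_{R,h}\lesssim R^{1/3}(R'h)^{2/3}\fm(h)$. In particular, $[Z(t)]_{R,h}\lesssim AR^{1/3}h^{2/3}$ for every drift source of size $A$.
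\item For a noise source and a sum $\fm$ of two such powers with exponents in $[0,2/3]$, we have $[Z(t)]_{R,h}\lesssim R^{1/3}(R'h)^{1/6}\fm(h)$.
\item For a noise source with $R'\ge1$ and $\fm(y)=y^s$, $s\in[0,1/2]$, and for a time interval $J$ of length $B^{12}R^2\le R$ with $B\ge1$, we have
\[
|J|^{-1/2}\|Z\|_{L^m(\Omega;L^2(J\times(-R,R)))}\lesssim R'B^{-1/6}R^{1/2+s}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the value of the source at some time. We claim that
\begin{equation}\label{eq:inside}
[S(t)F]_{R,h}\lesssim R^{1/3}t^{-1/3}\,\frac h\rho\,\fm(\rho),\qquad\rho=\max\{h,t/R'\}.
\end{equation}
The factor $R^{1/3}$ comes from passing to $L^6(-R,R)$. If $\rho=h$, we use the dispersive estimate. If $\rho>R'$, we use \eqref{eq:fixed1} and $\|F\|_{6/5}\le\|D_{2R'}F\|_{6/5}$. Otherwise we split $F$ into $\varphi_\rho*F$, whose derivative is bounded by $C\fm(\rho)/\rho$, and a remainder bounded by $C\fm(\rho)$, to which we apply \eqref{eq:fixed1}. This proves \eqref{eq:inside}. Its $L^1$-norm and $L^2$-norm in $t$ give (a) and (b).

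For (c), let $\rho=BR$, $t_1=R/B$ and $t_2=R'\rho$. By \eqref{eq:inside} and \eqref{eq:poincare}, the times with $t-t'\le t_1$ contribute $R^{1/2+s}B^{-1/6}$, and those with $t-t'\ge t_2$ contribute
\[
R^{4/3}t_2^{1/6}\rho^{s-1}\le R'R^{1/2+s}B^{-1/3}.
\]
The latter bound also holds for the contribution of $\varphi_\rho*\sF$ at the intermediate times, by the bound on its derivative.

It remains to treat $\sF-\varphi_\rho*\sF$ at the intermediate times. The Riesz--Thorin theorem, applied to the $L^1$--$L^\infty$ estimate and the second inequality in \eqref{eq:kato}, gives for odd $F$
\[
\|S(\cdot)F\|_{L^6((t_1,\infty)\times(-R,R))}\lesssim(R/t_1)^{1/3}\|F\|_{6/5}.
\]
The relevant times $t'$ lie in an interval of length at most $2t_2$. Hence the remaining contribution is
\[
\lesssim|J|^{-1/2}t_2^{1/2}(|J|R)^{1/3}(R/t_1)^{1/3}\rho^s\le R'R^{1/2+s}B^{-2/3}.\qedhere
\]
\end{proof}

\subsection{Noise on thin layers}

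\begin{lemma}\label{lem:cells}
Let $F$ be supported in $[-R,R]$ with $R\ge2$. For $t>0$ and $|r|\le3R$ we have
\begin{align}
\sum_k|\partial_rS(t)(\chi_k\,\varphi*F)(r)|^2&\lesssim\min\{1,t^{-1},R^2t^{-3}\}\|F\|_2^2,\label{eq:cell1}\\
\sum_k\|S(t)(\chi_kF)\|_{L^2(-R,R)}^2&\lesssim\min\{1,R/t\}\|F\|_2^2.\label{eq:cell2}
\end{align}
\end{lemma}

\begin{proof}
The support of each $\chi_k$ has measure at most $4$, and $\sum_k\|\chi_k\,\varphi*F\|_{H^2}^2\lesssim\|F\|_2^2$. The three bounds in \eqref{eq:cell1} follow from the Sobolev embedding, the $L^1$--$L^\infty$ estimate and differentiation of the kernel, respectively. The two bounds in \eqref{eq:cell2} follow from unitarity and the $L^1$--$L^\infty$ estimate.
\end{proof}

\begin{lemma}[The emitted wave]\label{lem:gauss}
There are absolute constants $c_1,C_1>0$ with the following property. Let $\alpha>0$, and let $F$ be deterministic, odd and supported in $\{12\le|r|\le T/10\}$, with
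\begin{equation}\label{eq:active}
\alpha/2\le\|F\|_2\le2\alpha,\qquad\sup_{|h|\le1}\|D_hF\|_2\le c_1\alpha.
\end{equation}
Then the centered Gaussian field $f(t)=i\sum_k\int_0^tS(t-t')(\chi_k\,\varphi*F)\,\d\beta_k$ satisfies
\begin{equation}\label{eq:input}
\begin{gathered}
\E|f_r(t,r)|^2+\E|f_{rr}(t,r)|^2\le C_1\alpha^2,\qquad\E|f_r(t,r)-f_r(t',r)|^2\le C_1\alpha^2|t-t'|,\\
\E|f_r(t,0)|^2\ge\alpha^2/C_1\quad\text{if }t\ge T/2.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Put $\bar F=\varphi*F$. By \eqref{eq:kato}, the first three derivatives of $f$ in $r$ have variance $\lesssim\alpha^2$. Together with the equation for $f_r$, this gives the upper bounds.

For the lower bound we note that
\[
|\partial_rS(t)(\chi_k\bar F)(0)|=ct^{-3/2}\Bigl|\int_0^\infty ye^{iy^2/4t}\chi_k\bar F\,\d y\Bigr|.
\]
If $t\in[2k,4k]$, the phase differs from its value at $y=k$ by less than $1/3$ on the support of $\chi_k$. Therefore
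\[
\int_{2k}^{4k}|\partial_rS(t)(\chi_k\bar F)(0)|^2\,\d t\ge c\|\bar F\|_{L^2(k-1,k+1)}^2-C\|\bar F'\|_{L^2(k-1,k+1)}^2.
\]
We sum over the relevant indices $k$, all of which satisfy $4k\le T/2$, and use $\|\bar F'\|_2+\|\bar F-F\|_2\lesssim c_1\alpha$.
\end{proof}

\section{Amplification in the damped equation}\label{sec:damped}

Let $U=[49/50,51/50]$ and fix $0\le g\in C_c^\infty(U)$ with $\int g=1$. We use parameters $r_0\in(0,1/2)$, $M\ge2$, $\eta>0$ and $P\ge1/r_0$. Set $r_n=r_0M^{-n}$, and let $n_*$ be the largest $n$ with $r_n\ge1/P$. The damping coefficient and the gratings are
\[
\sigma(r)=\varrho^{-a}e^{-|r|},\qquad\psi_n(r)=\eta\,r_n^{-a/2}\,\Psi(|r|/r_n)\quad(0\le n<n_*),
\]
where $\varrho=|r|+1/P$ and $\Psi(y)=g(y)\cos(\pi My^2/4)$. The $\psi_n$ have disjoint supports, contained in $\{1/(2P)\le|r|\le1\}$, and
\begin{equation}\label{eq:psi}
\sum_n\bigl(\psi_n^2+\varrho^2(\psi_n')^2\bigr)\lesssim\eta^2M^2\sigma.
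\end{equation}

An \emph{input of strength $\alpha$} is an odd, centered Gaussian process $f\in C([0,T];H^2)$ which satisfies \eqref{eq:input} and is independent of the Brownian motions $\beta_n$ below. We consider $V=f+Y$, where
\begin{equation}\label{eq:damped}
\d Y=\bigl[iY_{rr}-\tfrac12\sigma H(V)\bigr]\d t+i\sum_n\psi_nG(V)\,\d\beta_n,\qquad Y(0)=0.
\end{equation}
We may regard $f$ as $\cF_0$-measurable. The coefficients are locally Lipschitz on $H^1(\R)$, so there is a unique maximal odd solution. For odd $V$ we define
\[
\cD(V)=\int\sigma|V|^{2a}\bigl(|V_r|^2+(1+\varrho^{-2})|V|^2\bigr)\,\d r,\qquad\|V\|_\cH=\|e^{-|r|/6}V_r\|_2.
\]

\begin{lemma}[Dissipation]\label{lem:diss}
For odd $V\in H^1(\R)$ we have, with absolute constants,
\begin{gather}
\Real\langle\sigma H(V),V\rangle_{H^1}\gtrsim\cD(V),\qquad\cD(V)\lesssim\|V\|_\cH^{2a+2},\qquad\sum_n\|\psi_nG(V)\|_{H^1}^2\lesssim\eta^2M^2\cD(V),\label{eq:diss1}\\
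\sup_r\sigma|V|^{2a+2}\lesssim\cD(V),\qquad\bigl\|e^{|r|/6}\sigma H(V)\bigr\|_2+\bigl\|e^{|r|/6}(\sigma H(V))_r\bigr\|_2\lesssim\cD(V)^\gamma.\label{eq:diss2}
\end{gather}
\end{lemma}

\begin{proof}
By symmetry we work on $(0,\infty)$. Let $w=|V|^{a+1}$ and
\[
\mathsf X^2=\int\sigma|V|^{2a}|V_r|^2,\qquad\mathsf x^2=\int\sigma w_r^2,\qquad\mathsf y^2=\int\sigma w^2\varrho^{-2},\qquad\mathsf z^2=\int\sigma w^2,
\]
so that $\mathsf x\le(a+1)\mathsf X$. Since $w(0)=0$ and $-(\sigma/\varrho)'\ge(a+1)\sigma\varrho^{-2}$, an integration by parts gives $(a+1)\mathsf y\le2\mathsf x$. Using $|\sigma'|=(a/\varrho+1)\sigma$, we obtain
\[
\Real\int(\sigma H(V))_r\overline{V_r}=\mathsf X^2+\frac{2a\,\mathsf x^2}{(a+1)^2}+\frac1{a+1}\int\sigma'ww_r\ \ge\ \mathsf X^2-\mathsf X\mathsf z.
\]
Adding $\mathsf z^2$ and recalling $\mathsf y\le2\mathsf X$ proves the first inequality in \eqref{eq:diss1}. The second one follows from $|V|\le r^{1/2}e^{r/6}\|V\|_\cH$ and the Hardy inequalities $\|e^{-r/6}(1+r^{-1})V\|_2\lesssim\|V\|_\cH$. The third one follows from \eqref{eq:psi}.

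The first bound in \eqref{eq:diss2} is obtained by integrating $(\sigma w^2)_r$. Combined with $w^2\le\mathsf x^2\int_0^r\sigma^{-1}\le\mathsf x^2r/\sigma$, it gives $\sigma w^2\lesssim\min\{1,r\}\cD(V)$. Hence
\[
\sigma|V|^{2a}=\sigma^{\frac1{a+1}}(\sigma w^2)^{\frac a{a+1}}\lesssim e^{-r/3}\cD(V)^{\frac a{a+1}},
\]
which implies the second bound.
\end{proof}

\begin{proposition}[Amplification]\label{prop:amp}
There are absolute choices of $r_0,M,\eta$ and $\alpha\in(0,1/4)$, and an absolute constant $C_2$, such that $\sum_n\psi_n^2\le\sigma/36$ and the following holds for all large $P$. For every $T\ge4$ and every input of strength $\alpha$, the solution to \eqref{eq:damped} exists on $[0,T]$ and satisfies
\[
\E\int_0^T\cD(V)\,\d t\le T,\qquad\frac1T\int_0^T\P\Bigl[\int_{\frac1{2P}\le|r|\le1}\sigma|V(t)|^{2a+2}\,\d r\ge4P^{1/2}\Bigr]\d t\ge P^{-C_2}.
\]
\end{proposition}

\begin{proof}
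The constants are chosen in the order $r_0,K,M,\eta,\alpha$, where $K$ is introduced in Step 2. We always take $\eta M$ smaller than an absolute constant.

\emph{Step 1 (Energy estimate).} By \eqref{eq:diss2} we have $|\langle\sigma H(V),f\rangle_{H^1}|\lesssim\cD(V)^\gamma\|f\|_\cH$. We apply It\^o's formula to $\|S(-t)Y\|_{H^1}^2$ and use \eqref{eq:diss1} and Young's inequality. After localization, this shows that the solution is global and that
\begin{equation}\label{eq:energy}
\E\int_0^T\cD(V)\,\d t\lesssim\int_0^T\E\|f\|_\cH^{2a+2}\,\d t\lesssim\alpha^{2a+2}T.
\end{equation}

\emph{Step 2 (Most times are good starting times).} Let $t_0\in[T/2,T-1]$. On $[t_0,t_0+1]$ we decompose
\[
V=\tilde f+X,\qquad\tilde f=f+\bar Y,\qquad\bar Y(t)=S(t-t_0+1)Y(t_0-1).
\]
Differentiating the kernel gives $\|S(t)F\|_\cH+\|\partial_tS(t)F\|_\cH\lesssim t^{-3/2}\|e^{|r|/6}F\|_2$ for $t\ge1$. By Lemma \ref{lem:diss}, the random variable $\Lambda=\|\bar Y\|_{H^1(t_0,t_0+1;\cH)}+\|X(t_0)\|_{H^1}$ therefore satisfies
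\[
\E\Lambda\lesssim\int_0^{t_0}\frac{(\E\cD(V(t)))^\gamma}{(1+t_0-t)^{3/2}}\,\d t+\Bigl(\int_0^{t_0}\frac{\E\cD(V(t))}{(1+t_0-t)^3}\,\d t\Bigr)^{1/2}.
\]
By \eqref{eq:energy}, the average of the right-hand side over $t_0$ is $\lesssim\alpha^{5/2}$. For small $\alpha$, the average of $\P[\Lambda>\alpha^2]$ is thus at most $1/4$.

By \eqref{eq:input}, Gaussianity and Kolmogorov's criterion, there is an absolute $C_3$ such that, with probability at least $3/4$,
\[
\alpha/C_3\le|f_r(t_0,0)|\le C_3\alpha,\qquad\|f_{rr}(t_0)\|_{L^2(0,1)}+\|f\|_{C^{1/4}([t_0,t_0+1];\cH)}\le C_3\alpha.
\]
Let $\mathcal A\in\cF_{t_0}$ be the event that these bounds hold and that $\Lambda\le\alpha^2$. Its probability is at least $1/2$ on average over $t_0$.

Set $A=r_0^{1/2+1/a}|f_r(t_0,0)|$, which is comparable to $\alpha$ on $\mathcal A$. Let $t_*=1/(\pi M)$ and $t_{n+1}=t_n+t_*r_n^2$, so that $t_n\le t_0+1$ for all $n$. The \emph{variables of level $n$} are
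\[
V^{(n)}(t,r)=r_n^{1/a-1/2}\,V(t_n+r_n^2t,\,r_nr),
\]
and likewise for $X$ and $\tilde f$. We consider the condition
\begin{equation}\label{eq:Cn}\tag{C$_n$}
\|X^{(n)}_r(0)\|_2\le KA,\qquad\sup_U|V^{(n)}(0)-z|\le A/20\quad\text{for some }z\in\mathbb C\text{ with }|z|=A.
\end{equation}
On $\mathcal A$ we have, for $r\in r_0U$,
\[
|V(t_0,r)-r_0f_r(t_0,0)|\le r_0|f_r(t_0,0)|/50+C\alpha r_0^{3/2}+C\alpha^2.
\]
We fix $r_0$ small and then $K$ large. For small $\alpha$, the event $\mathcal A$ then implies (C$_0$) and $\|\tilde f\|_{C^{1/4}([t_0,t_0+1];\cH)}\le KA$.

\emph{Step 3 (From one level to the next).} Let $n<n_*$. We claim that, on $\mathcal A\cap$\eqref{eq:Cn}, condition (C$_{n+1}$) has conditional probability at least $\pi_*$ given $\cF_{t_n}$, where $\pi_*>0$ is absolute. We work in the variables of level $n$ and drop the superscript. The $n$-th grating then equals $\eta\Psi$, and $\tilde f$ is bounded by $CKA$ in $C^{1/4}([0,1];H^1(0,2))$.

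By \eqref{eq:Cn} we have $|G(V(0))-G(z)|\le A^{a+1}/5$ on $U$. Consequently,
\[
\theta=\frac{2M^{1/a-1}A}{|\int gG(V(0))\,\d r|}\qquad\text{satisfies}\qquad\theta A^a\le\tfrac52M^{1/a-1}.
\]
Let $t_\circ=M^{-8}$, and let $\Q$ be the Girsanov measure under which $\beta_n$ has drift $\theta/(\eta t_\circ)$ on $[0,t_\circ]$. Then
\[
X(t)=S(t)X(0)+\mathcal R(t)+Z(t),\qquad Z(t)=\frac{i\theta}{t_\circ}\int_0^{t\wedge t_\circ}S(t-t')\bigl(\Psi G(V(t'))\bigr)\,\d t',
\]
where $\mathcal R$ contains the damping and the $\Q$-martingale terms. We stop as soon as $t=t_*$, or $\|X_r\|_2=MA$, or $t\le t_\circ$ and $\sup_U|V|=2A$.

Before rescaling, Lemma \ref{lem:diss} bounds the $H^1$-norms of the drift and of the noise coefficient by $C\|V\|_\cH^{2a+1}$ and $C\|V\|_\cH^{a+1}$. Up to the stopping time, $\|V\|_\cH\le(K+M)Ar_n^{-1/a}$, and the powers of $r_n$ cancel upon rescaling. Hence $\E_\Q\sup_t\|\mathcal R_r\|_2\le C(M)A^{a+1}$, uniformly in $n$ and $P$. For small $\alpha$ we conclude that
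\begin{equation}\label{eq:Rsmall}
\sup_t\|\mathcal R_r\|_2\le A/M
\end{equation}
with conditional $\Q$-probability at least $1/2$. We show that \eqref{eq:Rsmall} implies (C$_{n+1}$) if $M\ge K$ is large.

Before stopping and for $t\le t_\circ$, we have $\|(\Psi G(V))_r\|_2\lesssim MA^{a+1}$. Thus $\|Z_r\|_2\le C_4M^{1/a}A$, where $C_4$ does not depend on $K$ or $M$, and we may assume $K\ge2C_4$. From $\|S(t)F-F\|_\infty\lesssim t^{1/4}\|F_r\|_2$ we also get
\begin{equation}\label{eq:frozen}
\sup_U|V(t)-V(0)|\lesssim M^{-1/3}A\qquad\text{for }t\le t_\circ.
\end{equation}
Since $1/a\le2/3$, we do not stop before $t_*$. Moreover,
\[
\|X_r^{(n+1)}(0)\|_2=M^{-1/a}\|X_r(t_*)\|_2\le\bigl((K+1)M^{-1/a}+C_4\bigr)A\le KA.
\]

Next, let $x\in U$. We have $V^{(n+1)}(0,x)=M^{1/2-1/a}V(t_*,x/M)$. The function $V-Z$ is odd and its derivative is bounded by $CKA$ in $L^2(0,2)$, so it contributes $O(KM^{-1/a}A)$. By \eqref{eq:frozen}, replacing $Z(t_*)$ by $i\theta S(t_*)(\Psi G(V(0)))$ causes an error $O(M^{-1/3}A)$. By the formula for the kernel, the remaining term equals
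\[
\omega\,\theta M^{1-1/a}e^{i\pi x^2/4M}\int_U\frac{1+e^{i\pi My^2/2}}2\,\sin\Bigl(\frac{\pi xy}2\Bigr)\,g(y)\,G(V(0,y))\,\d y
\]
for a constant $\omega$ with $|\omega|=1$. The oscillating part is $O(KA/M)$ after an integration by parts, and $|\sin(\pi xy/2)-1|\le1/400$ for $x,y\in U$. By the choice of $\theta$, we find a number $z'$ with $|z'|=A$ such that $\sup_U|V^{(n+1)}(0)-z'|\le A/100+o(1)A$ as $M\to\infty$. This proves (C$_{n+1}$).

By the Cauchy--Schwarz inequality, an event of $\Q$-probability at least $1/2$ has $\P$-probability at least $\frac14\exp(-\theta^2/(\eta^2t_\circ))$. This is bounded below by an absolute constant $\pi_*$, as claimed.

\emph{Step 4 (Conclusion).} On $\mathcal A\cap$(C$_{n_*}$) we have
\[
\int_{r_{n_*}U}\sigma|V(t_{n_*})|^{2a+2}\,\d r\gtrsim A^{2a+2}r_{n_*}^{-2/a}\gtrsim\alpha^6P/M,
\]
which exceeds $4P^{1/2}$ for large $P$. This event has probability at least $\pi_*^{n_*}\P[\mathcal A]$, and $n_*\le\log_MP$. Since $t_{n_*}-t_0$ is a constant, it remains to integrate over $t_0$.
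\end{proof}

\section{A priori estimates}\label{sec:apriori}

\subsection{Construction of the noise}
The constants of Proposition \ref{prop:amp} are fixed from now on. We choose $\delta>0$ small depending only on $p$, then an exponent $m\ge32/\delta^2$, and finally $L_0>0$ very small. We assume that $2-\delta/4\le a<2$, which means $q_*=5-\delta/2$. For $j\ge0$ we put
\[
N_j=L_j^{-\delta/16},\qquad L_{j+1}=L_j/N_j,\qquad P_j=N_j^\delta,\qquad Q_j=N_j^{\sqrt\delta},\qquad s_0=\tfrac12-\tfrac\delta4.
\]

Exponents denoted by $C$ or $c$ are absolute. Only finitely many of them occur, so we may assume that $P_j^C\le Q_j$ and $Q_j^C\le N_j^c$. Implicit constants may depend on everything except $j$, $L_0$ and the level $K_0$ introduced below. For small $L_0$, such constants, as well as $j$ and $\log(1/L_j)$, are at most $P_j$. Note also that $L_j^{-2/m}\le P_j$ and $N_{j+1}\le N_j^2$.

We say that we work \emph{in $j$-units} if $v$ is replaced by $L_j^{-s_0}v(L_j^2t,L_jr)$ and the Brownian motions are rescaled accordingly. Passing from $l$-units to $j$-units multiplies
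\begin{equation}\label{eq:units}
\text{sizes of sources by }\xi^{1/2-s_0},\qquad L^2\text{-norms of waves by }\xi^{-1/2-s_0},\qquad\text{derivatives of waves by }\xi^{1-s_0},
\end{equation}
where $\xi=L_j/L_l$. The original units correspond to the length $1$.

Let $\sigma$ and $\psi_n$ be as in Section \ref{sec:damped} with $P=P_j$. Let $\vartheta$ be the cube of a smooth, even, $[0,1]$-valued cut-off function which is supported in $\{1/Q_j\le|r|\le P_j\}$, equals one on $\{2/Q_j\le|r|\le P_j/2\}$, and has derivative $O(Q_j)$. In $j$-units, the noise coefficients of \emph{stage $j$} are the finitely many non-zero functions among
\[
\psi_n\quad(0\le n<n_*),\qquad\chi_k(N_jr)\,\vartheta\Bigl(\sigma-\sum_n\psi_n^2\Bigr)^{1/2}\quad(k\ge1).
\]
Their squares add up to $\vartheta^2\sigma$. Each such function $\psi$ gives a coefficient $\phi(x)=|x|^aL_j^{-1-as_0}\psi(|x|/L_j)$ of $W$, with its own Brownian motion. Different stages have disjoint supports.

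\begin{lemma}\label{lem:noise}
We have $\|(\phi_k)_k\|_{L^\infty(\R^3;\ell^2)}+\|(\nabla\phi_k)_k\|_{L^\nu(\R^3;\ell^2)}\lesssim L_0^{\delta/16}$ for $\nu=3$ and for all $\nu>3$ close to $3$.
\end{lemma}

\begin{proof}
We have $a-1-as_0=(a-2)/2+a\delta/4\ge\delta/4$. On stage $j$, the $\ell^2$-norms of the coefficients and of their gradients are therefore at most $P_j^CL_j^{\delta/4}$ and $Q_j^CN_jL_j^{\delta/4-1}$. The support has volume $\lesssim(P_jL_j)^3$. Thus stage $j$ contributes at most $N_j^2L_j^{\delta/4+3/\nu-1}=L_j^{\delta/8+3/\nu-1}$.
\end{proof}

In $j$-units we set $\zeta=(\vartheta^2\sigma)^{1/(2a+2)}$, so that $\zeta\le P_j$ and $|\zeta'|\le Q_j^C$. The \emph{load} of stage $j$ is
\[
I_j(t)=\int\vartheta^2\sigma|v|^{2a+2}\,\d r=\|\zeta v\|_{2a+2}^{2a+2}\qquad\text{(in $j$-units)}.
\]
We fix any radial $0\ne u_*\in C_c^\infty(\R^3)$. The initial value is given in $0$-units by $v_0=\mu\,r\,u_*(|r|)$, where $\mu>0$ is determined by $I_0(0)=\alpha^2P_0^{1/2}$. Then $\mu\le P_0$, and $\|u_0\|_{L^2_x}\to0$ as $L_0\to0$. By \eqref{eq:units},
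\begin{equation}\label{eq:data}
\|\partial_rS(t)v_0\|_\infty\le P_0^2(L_j/L_0)^{1/2}\qquad\text{in $j$-units}.
\end{equation}
In particular, $I_j(0)\le1$ for $j\ge1$.

\subsection{The stopped solution}
Let $\kappa=\min\{5-p,1\}/20$. For $R\in2^{\mathbb Z}$ we define, in the original units,
\[
A_R(t)=R^{2/3}\bigl\||r|^{1-p}|v|^p\bigr\|_{L^{6/5}(R/2<|r|\le R)}.
\]
Given a large number $K_0$, let $\varsigma$ be the first time at which one of the following holds:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\|u\|_{H^1_x}\ge K_0$;
\item\label{S2} $I_j\ge P_j^{1/2}$ for some $j$;
\item\label{S3} $A_R\ge\log(1/L_0)\min\{R,1/R\}^\kappa$ for some $R$;
\item\label{S4} $t=L_0^2$.
\end{enumerate}
On bounded subsets of $H^1_x$ we have $I_j\lesssim L_j^{\delta/4}$ by \eqref{eq:diss1}, and $A_R\lesssim\min\{R,1/R\}^{2\kappa}$ by the Sobolev embedding. Hence only finitely many conditions are relevant, and one of them holds at time $\varsigma$. By Theorem \ref{thm:SvW}, $\varsigma<\tau$.

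We switch off all nonlinear terms in \eqref{eq:v} after time $\varsigma$ and consider the resulting process, still called $v$, on $[0,2L_0^2]$. It is the sum of $S(t)v_0$ and the waves of the following sources, all of which vanish after $\varsigma$.
\begin{itemize}
\item The dyadic pieces of the power nonlinearity. These are drift sources whose sizes add up to $O(\log(1/L_0))$.
\item For each $j$, in $j$-units, the drift source $\sH_j=-\frac12\zeta H(\zeta v)$, the \emph{grating source} $(i\psi_nG(v))_n$, and the \emph{layer source} $(i\chi_k(N_j\cdot)F_j)_k$. Here
\[
F_j=\Bigl(1-\sum_n\psi_n^2/\sigma\Bigr)^{1/2}G(\zeta v),\qquad\tfrac12I_j\le\|F_j\|_2^2\le I_j.
\]
\end{itemize}
We split the layer source into the \emph{smooth source}, in which $F_j$ is replaced by $\varphi_{1/N_j}*F_j$, and a remainder. The remainder together with the grating source forms the \emph{rough source} $\sF_j$.

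By \ref{S2}, all sources of stage $j$ have size $P_j^C$ and radius $2P_j$ in $j$-units. In $(j+1)$-units the layers have unit width, and \eqref{eq:units} gives
\begin{equation}\label{eq:Fnext}
\tfrac12P_j^{-1/2}I_j\le\|F_j\|_2^2\le P_j^{-1/2}I_j\le1\qquad\text{up to time }\varsigma.
\end{equation}
By \eqref{eq:cell1} and \eqref{eq:units}, the wave $Z$ of the smooth source of a stage $l<j$ therefore satisfies
\begin{equation}\label{eq:smooth}
\|Z_r(t,r)\|_{L^m(\Omega)}\le P_l(L_j/L_{l+1})^{1/2}\qquad\text{in $j$-units, for }|r|\le6P_j.
\end{equation}

\begin{proposition}[Regularity in space]\label{prop:space}
There are absolute constants $C_*,C_5,C_6$ such that the following holds with $s=s_0-C_*\delta^2$, at all times. In $j$-units,
\begin{equation}\label{eq:space}
[v(t)]_{2P_j,h}\le P_j^{C_5}h^s+P_j^{C_6}h^{s+1/6}\qquad(0<h\le4P_j),
\end{equation}
and the increments $D_y\sF_j$ are bounded by $Q_j^C|y|^s$ in $L^m(\Omega;L^{6/5})$. In the original units,
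\begin{equation}\label{eq:space2}
[v(t)]_{R,h}\lesssim\max\{R^{1/2},R^{1/2-\delta}\}\,h^s\qquad(0<h\le2R).
\end{equation}
\end{proposition}

\begin{proof}
We prove \eqref{eq:space} by induction on $j$. Write $R_l=2P_lL_l$.

\emph{Step 1 (Inner stages and the power nonlinearity).} In the original units, the sources of stage $l$ have size $A_l=P_l^CL_l^{s_0-1/2}$ and radius $R_l$. We fix $C_*$ so large that
\begin{equation}\label{eq:sum}
A_l(P_lR_l)^{1/2-s}\le P_l^{-1}.
\end{equation}
By Lemma \ref{lem:outside}, all stages with $R_l\le R$ together contribute $O(R^{1/2}h^s)$ to $[v]_{R,h}$. By Lemmas \ref{lem:outside} and \ref{lem:inside}(a) and by \eqref{eq:KT}, the power nonlinearity contributes
\[
\lesssim\log(1/L_0)\min\{L_0,(Rh)^{1/2}\}\lesssim\log(1/L_0)L_0^{1/2-s}R^{1/2}h^s\lesssim R^{1/2}h^s.
\]
We take $R=R_j$ and pass to $j$-units. Since $L_j^{s-s_0}=P_j^{16C_*}$, these contributions are at most $P_j^{C_5}h^s$. This fixes $C_5$.

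\emph{Step 2 (Regularity of the rough source).} Suppose that \eqref{eq:space} holds for stage $l$, and work in $l$-units. By H\"older's inequality, \ref{S2} and the bound on the support,
\[
\|D_yG(\zeta v)\|_{6/5}\le P_l^C\|\zeta v\|_{2a+2}^a\|D_y(\zeta v)\|_2\le P_l^C\|D_y(\zeta v)\|_2.
\]
Using \eqref{eq:poincare} for the term involving $\zeta'$, we see that the increments of $F_l$ and of the grating source are bounded in $L^m(\Omega;L^{6/5})$ by
\[
\fm_l(y)=P_l^{C_5+C}y^s+Q_l^CP_l^{C_6}y^{s+1/6}.
\]
For $y\ge1$ this follows from the size of the sources alone.

The function $F_l-\varphi_{1/N_l}*F_l$ has norm $\lesssim\fm_l(1/N_l)$, and $\min\{1,N_ly\}\fm_l(1/N_l)\le\fm_l(y)$. Hence the increments of $\sF_l$ are $\lesssim\fm_l(y)$ as well. This gives the assertion on $\sF_l$. For $y\le N_l^{-1/2}$, the second term of $\fm_l$ is smaller than the first one if $\delta$ is small.

\emph{Step 3 (Outer stages).} Let $l<j$ and $\xi=L_j/L_l$. In $l$-units we observe the waves of stage $l$ on $(-R,R)$ with $R=2P_j\xi\le N_l^{-1/2}/2$. By Lemma \ref{lem:inside}(a) and (b) and by Step 2, the waves of $\sH_l$ and $\sF_l$ contribute at most $P_l^{C_5+C}R^{1/3}h^{s+1/6}$. In $j$-units this becomes
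\[
P_l^{C_5+C}(2P_j)^{1/3}\xi^{s-s_0}h^{s+1/6}\le P_j^{C_5+C}h^{s+1/6}.
\]
By \eqref{eq:smooth} and \eqref{eq:data}, the smooth sources and $S(t)v_0$ contribute at most $P_j^Ch$. None of these exponents depends on $C_6$. Summing over $l<j$ proves \eqref{eq:space} with $C_6=C_5+C$.

\emph{Step 4 (Arbitrary radii).} If $R_{j+1}\le R\le R_j$, then \eqref{eq:space} gives $[v]_{R,h}\le P_j^CL_j^{1/2}h^s\le N_jR^{1/2}h^s$, and $N_j\le R^{-\delta}$. If $R\ge R_0$, we use Step 1 and $\|D_hv_0\|_2\lesssim P_0L_0^{1/2}h^s$.
\end{proof}

Let $\Gamma_j$ be the supremum of $\|\zeta v\|_{C^{1/50}(J;H^{2/5})}$ over all time intervals $J$ of length one, everything being in $j$-units.

\begin{proposition}[Bounds uniform in time]\label{prop:time}
We have $\|\Gamma_j\|_{L^m(\Omega)}\le Q_j^C$. The probability that \ref{S3} holds at time $\varsigma$ is $O(1/\log(1/L_0))$.
\end{proposition}

\begin{proof}
\emph{Step 1 (Increments in time).} We use the original units and claim that, for $h\le R$,
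\begin{equation}\label{eq:time}
[v(t+h^2)-v(t)]_R\lesssim\sup_{t',\,0<y\le h}[v(t')]_{2R,y}+h^{1/2+s}.
\end{equation}
The first term on the right bounds $v-\varphi_h*v$ at both times. For $\varphi_h*v$ we integrate the equation over $[t,t+h^2]$. The term $\varphi_h''*v$ is again controlled by the first term, because $\int\varphi_h''=0$.

Since sources are odd, Young's inequality gives
\[
\|\varphi_h*\sF\|_2\lesssim A\min\{1,R'/h\},\qquad\|\varphi_h*\sH\|_2\lesssim Ah^{-1}\min\{1,R'/h\}^{1/3}
\]
for sources of size $A$ and radius $R'$. Each source therefore contributes $O(hA\min\{1,R'/h\}^{1/3})$. By \eqref{eq:sum}, the stages add up to $O(h^{1/2+s})$. So does the power nonlinearity, since $h\lesssim L_0$.

\emph{Step 2 (Kolmogorov's criterion).} Let $w$ be a process such that $w(t)$, $h^{-s}D_hw(t)$ and $h^{-s}(w(t+h^2)-w(t))$ are bounded by $\Lambda$ in $L^m(\Omega;L^2)$ for $h\le1$. As $s>9/20$, it is bounded by $C\Lambda$ in $L^m(\Omega;H^{9/20})$. By interpolation, it is $1/40$-H\"older continuous in time with values in $L^m(\Omega;H^{2/5})$. Kolmogorov's criterion gives
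\[
\|w\|_{L^m(\Omega;C^{1/50}(J;H^{2/5}))}\lesssim\Lambda\qquad\text{for }|J|\le1.
\]
For $w=\zeta v$ in $j$-units, \eqref{eq:space} and \eqref{eq:time} allow $\Lambda=Q_j^C$. The maximum over $O(L_j^{-2})$ intervals costs a factor $L_j^{-2/m}\le P_j$. This proves the first assertion.

\emph{Step 3 (The power nonlinearity).} We apply Step 2 to $v$ times a smooth cut-off at scale $R$, using \eqref{eq:space2} and \eqref{eq:time}.

For $R\le1$ we rescale $(t,r)$ by $(R^2,R)$. Then $\Lambda\lesssim R^{s-\delta}$, and there are $O(R^{-2})$ time intervals. Since $H^{2/5}\subset L^{6p/5}$,
\[
\E\sup_tA_R\lesssim R^{5/2-p+p(s-2\delta)}\le R^{2\kappa},
\]
provided that $\delta$ is small in terms of $5-p$.

For $R\ge1$ we have $\Lambda\lesssim R^{1/2}$, and $\|v\|_2\le1$ by conservation of mass. The Gagliardo--Nirenberg inequality gives
\[
\E\sup_tA_R\lesssim R^{5/3-p}R^{\frac58(p-5/3)}\le R^{-2\kappa}.
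\]
We conclude by Markov's inequality and summation over $R$.
\end{proof}

We record three consequences of $H^{1/3}\subset L^6$, $H^{2/5}\subset L^{10}$ and \ref{S2}. In $j$-units, for $t,t'\le\varsigma$ with $|t-t'|\le1$,
\begin{equation}\label{eq:holder}
\begin{gathered}
\|D_yF_j(t)\|_2+\|D_y\sH_j(t)\|_{6/5}\le Q_j^C(1+\Gamma_j)|y|^{1/15},\\
\|F_j(t)-F_j(t')\|_2\le P_j^C\Gamma_j|t-t'|^{1/50},\qquad\|\sH_j(t)\|_2\lesssim P_j\Gamma_j^{2a+1}.
\end{gathered}
\end{equation}

\section{Blow-up}\label{sec:blowup}

\subsection{Comparison with the damped equation}
In this subsection we fix $j\ge0$ and work in $(j+1)$-units. We write
\[
N=N_j,\qquad P=P_{j+1},\qquad Q=Q_{j+1},\qquad T=N^{5/4},\qquad F=F_j.
\]
The functions $\sigma,\vartheta,\psi_n$ are those of stage $j+1$. A \emph{window} is an interval $J=[t_J,t_J+T]$ with $t_J\in T\N_0$, contained in the time interval under consideration. For $t\in J$ we define
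\begin{align*}
f^J(t)&=i\sum_k\int_{t_J}^tS(t-t')\bigl(\chi_k\,\varphi*F(t_J)\bigr)\,\d\beta_k,\\
Y_*^J(t)&=\int_{t_J}^tS(t-t')\sH_{j+1}\,\d t'+i\sum_n\int_{t_J}^tS(t-t')\mathbf 1_{t'\le\varsigma}\,\psi_nG(v)\,\d\beta_n,\\
e^J(t)&=\mathbf 1_{t\le\varsigma}\bigl(v-f^J-Y_*^J\bigr)(t).
\end{align*}
Here the $\beta_k$ belong to the layers of stage $j$, and the $\beta_n$ to the gratings of stage $j+1$. By \eqref{eq:holder},
\begin{equation}\label{eq:Ffrozen}
\sup_{|h|\le1}\|D_hF(t)\|_2+\|F(t)-F(t')\|_2\le Q^C(1+\Gamma_j)N^{-1/100}\qquad\text{for }t,t'\le\varsigma,\ |t-t'|\le T.
\end{equation}

\begin{lemma}[The error is small on average]\label{lem:error}
We have $\bigl\|\max_JT^{-1/6}\|e^J\|_{L^6(J;L^2(-P,P))}\bigr\|_{L^m(\Omega)}\le N^{-c}$.
\end{lemma}

\begin{proof}
It suffices to prove, for each fixed window, that
\begin{equation}\label{eq:twobounds}
\sup_{t\in J}[e^J(t)]_{2P}\le Q^C,\qquad T^{-1/2}\|e^J\|_{L^m(\Omega;L^2(J\times(-2P,2P)))}\le Q^CN^{-c}.
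\end{equation}
Indeed, we can then interpolate between $L^2(J)$ and $L^{10}(J)$, and the maximum over all windows costs a factor $CL_{j+1}^{-2/m}\le CP$. We go through the waves which make up $e^J$, using \eqref{eq:poincare} and \eqref{eq:units} throughout.

\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The free wave $S(t)v_0$ and the smooth sources of the stages $l<j$ contribute $P^CN^{-1/2}$, by \eqref{eq:data} and \eqref{eq:smooth}.

\item The pieces of the power nonlinearity have total size $O(\log(1/L_0)L_{j+1}^{\delta/4})\le N^{-3}$. By Lemmas \ref{lem:outside} and \ref{lem:inside}(a), they contribute $P^CN^{-3}$.

\item By Lemma \ref{lem:outside}, a stage $l\ge j+2$ contributes $P_l^C(L_l/L_{j+1})^{s_0}\le P_l^CN_{l-1}^{-s_0}$. The sum is at most $N^{-1/3}$.

\item We estimate the layer source of stage $j+1$ in $(j+2)$-units. There, \eqref{eq:cell2} and \eqref{eq:Fnext} bound its wave on the relevant interval by $P^CN_{j+1}^{1/2}$. In the present units this is $P^CN_{j+1}^{-s_0}$.

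\item The parts of $\sH_{j+1}$ and of the grating source of stage $j+1$ from before $t_J$ contribute $P^C\min\{1,(t-t_J)^{-1/3}\}$, by Lemma \ref{lem:outside} and \eqref{eq:fixed2}. The quadratic mean of this bound over $J$ is $P^CT^{-1/3}$.

\item Let $l\le j$ and $\xi=L_{j+1}/L_l\le1/N$. In $l$-units the relevant radius is $R=2P\xi$. By \eqref{eq:holder} and Lemma \ref{lem:inside}(a), the wave of $\sH_l$ is bounded by $Q^CR^{1+1/15}$. In the present units this is at most $Q^C\xi^{1/15}$.

\item With the same notation, Proposition \ref{prop:space} and Lemma \ref{lem:inside}(b) bound the wave of $\sF_l$ by $Q^CR^{1/2+s}$. In the present units this is $Q^C\xi^{s-s_0}\le Q^C$. For the second bound in \eqref{eq:twobounds} we apply Lemma \ref{lem:inside}(c) with $B=N^{1/48}$. This is possible because $N^{1/4}R^2\le\min\{R,T\xi^2\}$, so that $J$ can be covered by intervals of the required length. We gain a factor $N^{-1/288}$.

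\item It remains to compare the smooth source of stage $j$ with $f^J$. Its radius is at most $2PN$. By \eqref{eq:cell1}, its part from before $t_J$ contributes $P^C\min\{1,N/(t-t_J)\}$, whose quadratic mean over $J$ is $P^CN^{-1/8}$. For $t\le\varsigma$, the rest differs from $f^J$ by the wave of the source
\[
\bigl(i\mathbf 1_{t_J\le t'\le\varsigma}\,\chi_k\,\varphi*(F(t')-F(t_J))\bigr)_k.
\]
By \eqref{eq:cell1} and \eqref{eq:Ffrozen}, this wave contributes $Q^CN^{-1/100}$.
\end{enumerate}
The sums over $l\le j$ cost at most a factor $P$. This proves \eqref{eq:twobounds}.
\end{proof}

We call a window \emph{active} if $F(t_J)$ satisfies \eqref{eq:active}. This event belongs to $\cF_{t_J}$. The support of $F$ lies in $\{N/Q_j\le|r|\le NP_j\}\subset\{12\le|r|\le T/10\}$. By Lemma \ref{lem:gauss}, conditionally on $\cF_{t_J}$, the field $f^J$ of an active window is an input of strength $\alpha$. Let $V^J=f^J+Y^J$ be the corresponding solution to \eqref{eq:damped} on $J$, driven by the Brownian motions of the gratings of stage $j+1$. We set
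\[
\Xi^J=\frac1T\int_{J\cap[0,\varsigma]}\int\vartheta^2\sigma\,|G(v)-G(V^J)|^2\,\d r\,\d t
\]
for active windows, and $\Xi^J=0$ otherwise.

\begin{lemma}[Comparison]\label{lem:compare}
If $J$ is a random window such that $t_J$ is a stopping time, then $\E\,\Xi^J\le P^CQ^{-1/2}$.
\end{lemma}

\begin{proof}
We drop the superscript $J$ and restrict to the event that $J$ is active. For $z,z'\in\mathbb C$ we have
\[
\Real\bigl[(H(z)-H(z'))\overline{(z-z')}\bigr]\ge\tfrac12(|z|^{2a}+|z'|^{2a})|z-z'|^2\ge\tfrac1{18}|G(z)-G(z')|^2.
\]
Let $E=Y_*-Y$. Up to time $\varsigma$ we have $E=v-V-e=f+Y_*-V$, and by It\^o's formula the drift of $\|E\|_2^2$ equals
\[
-\Real\int\vartheta^2\sigma\bigl(H(v)-H(V)\bigr)\overline E+\Real\int(1-\vartheta^2)\sigma H(V)\overline E+\int\sum_n\psi_n^2|G(v)-G(V)|^2.
\]
We insert the first expression for $E$ in the first term and the second expression in the second term. We then use $\sum_n\psi_n^2\le\vartheta^2\sigma/36$ and $\Real(H(V)\overline V)\ge0$. Since $E(t_J)=0$, we obtain after localization
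\[
\E\,\Xi\lesssim\frac1T\,\E\int_{J\cap[0,\varsigma]}\int\Bigl(\vartheta^2\sigma\bigl(|H(v)|+|H(V)|\bigr)|e|+(1-\vartheta^2)\sigma|H(V)||f+Y_*|\Bigr)\d r\,\d t.
\]
We apply H\"older's inequality with exponents $6/5$ and $6$ with respect to $\P\otimes\d t/T$. By Proposition \ref{prop:amp}, $\cD(V)^\gamma$ has norm at most one in $L^{6/5}$. By \eqref{eq:diss2}, \eqref{eq:holder}, Proposition \ref{prop:time} and Lemma \ref{lem:error}, the term containing $e$ is at most $Q^CN^{-c}\le Q^{-1}$.

The other term is supported in $\{|r|\le2/Q\}\cup\{|r|\ge P/2\}$. By \eqref{eq:diss2}, its integral in $r$ is
\[
\lesssim\cD(V)^\gamma\bigl(PQ^{-1/2}\|f+Y_*\|_{L^2(-1,1)}+e^{-P/12}\|f+Y_*\|_2\bigr).
\]
In $L^6(\Omega)$, the first of these norms is at most $P^C$, by \eqref{eq:input} and Lemma \ref{lem:outside}. The second one is at most $P^CT^{1/2}$, by unitarity and \eqref{eq:KT}. As $P\ge N^\delta$, the exponential factor makes the latter negligible.
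\end{proof}

\subsection{No stage is overloaded first}
We return to the original units. Let $T_j$ be the first time in $[0,\varsigma]$ at which $I_j\ge\alpha^2P_j^{1/2}$, with $T_j=\infty$ if there is none. Then $T_0=0$, and $I_j(T_j)=\alpha^2P_j^{1/2}$ whenever $T_j$ is finite. We put $\Delta_j=L_j^2N_j^{-1/2}$.

\begin{proposition}\label{prop:next}
With probability at least $1-Q_j^{-1/4}$, the following holds: if $T_j<\infty$, then $\varsigma<T_j+\Delta_j$ and $I_j(\varsigma)\le2\alpha^2P_j^{1/2}$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:time}, outside an event of probability $1/Q_j$ we have $\Gamma_j\le Q_j^{C+1}$. Assume this and $T_j<\infty$. On $[T_j,T_j+\Delta_j]$, the quantity $I_j^{1/(2a+2)}$ then varies by at most $Q_j^CN_j^{-1/100}$. Hence
\begin{equation}\label{eq:load}
\tfrac12\alpha^2P_j^{1/2}\le I_j\le2\alpha^2P_j^{1/2}\qquad\text{on }[T_j,T_j+\Delta_j].
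\end{equation}
It remains to show that the event $\mathcal B=\{\Gamma_j\le Q_j^{C+1},\ T_j+\Delta_j\le\varsigma\}$ is unlikely.

We use the notation of the previous subsection, in whose units $\Delta_j$ equals $N^{3/2}$. Let $n=\lfloor N^{1/4}\rfloor-1$, and let $J_1,\dots,J_n$ be the first $n$ windows which start at or after $T_j\wedge\varsigma$. If $J_i$ is active, let $\Theta_i$ be the fraction of times $t\in J_i$ at which
\[
\int\vartheta^2\sigma|V^{J_i}(t)|^{2a+2}\,\d r\ge4P^{1/2}.
\]
Otherwise let $\Theta_i=1$. Then $\Theta_i\in[0,1]$ is measurable at the end of $J_i$, and $\E[\Theta_i\,|\,\cF_{t_{J_i}}]\ge P^{-C_2}$ by Proposition \ref{prop:amp}. Chebyshev's inequality for martingale differences gives
\[
\P\Bigl[\frac1n\sum_i\Theta_i<\tfrac12P^{-C_2}\Bigr]\le\frac{4P^{2C_2}}n.
\]

On $\mathcal B$, all $J_i$ lie in $[T_j,T_j+\Delta_j]\subset[0,\varsigma]$. They are active by \eqref{eq:load}, \eqref{eq:Fnext} and \eqref{eq:Ffrozen}. Moreover, $I_{j+1}\le P^{1/2}$ on them by \ref{S2}. The triangle inequality in $L^2(\vartheta^2\sigma\,\d r)$ therefore gives $\Xi^{J_i}\ge\Theta_i$ on $\mathcal B$. By Lemma \ref{lem:compare} and Markov's inequality,
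\[
\P[\mathcal B]\le\frac{4P^{2C_2}}n+2P^{C_2}P^CQ^{-1/2}\le\tfrac12Q_j^{-1/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take the noise and the initial value from Section \ref{sec:apriori}. By Lemma \ref{lem:noise}, they have the required size if $L_0$ is small. Consider the event on which the conclusion of Proposition \ref{prop:next} holds for all $j$ and \ref{S3} fails at time $\varsigma$. By Proposition \ref{prop:time}, its complement has probability at most
\[
\sum_jQ_j^{-1/4}+O\bigl(1/\log(1/L_0)\bigr).
\]
For small $L_0$ this is less than $\varepsilon$, uniformly in $K_0$.

On this event, \ref{S2} cannot hold at time $\varsigma$. Indeed, $I_j(\varsigma)\ge P_j^{1/2}$ would imply $T_j<\infty$, and hence $I_j(\varsigma)\le2\alpha^2P_j^{1/2}<P_j^{1/2}$. Since $T_0=0$, we also have $\varsigma<\Delta_0<L_0^2$, which excludes \ref{S4}. Thus \ref{S1} holds at time $\varsigma$.

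We have shown that, for every large $K_0$, the $H^1_x$-norm of $u$ reaches $K_0$ before time $\Delta_0$ with probability at least $1-\varepsilon$. These events decrease in $K_0$, and $u$ is continuous in $H^1_x$ on $[0,\tau)$. Letting $K_0\to\infty$ gives $\P[\tau\le\Delta_0]\ge1-\varepsilon$, and $\Delta_0\le\varepsilon$ for small $L_0$.
\end{proof}

\begin{remark}\label{rem:scaling}
For $\lambda=0$, rescalings of $(t,x)$ and of the amplitude of $u$ only change the coefficients $\phi_k$, and they preserve the class \eqref{eq:class}. The rescaling which takes $u_0$ to $u_*$ takes $\Delta_0$ to $N_0^{-1/2}$. Hence, for $q\in[q_*,5)$, every radial $0\ne u_*\in C_c^\infty(\R^3)$ and every $\varepsilon>0$, there is a real-valued noise satisfying \eqref{eq:class} under which the solution starting from $u_*$ has $\P[\tau\le\varepsilon]\ge1-\varepsilon$.
\end{remark}

\begin{thebibliography}{99}

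\bibitem{BRZ16} V. Barbu, M. R\"ockner, D. Zhang, \emph{Stochastic nonlinear Schr\"odinger equations}, Nonlinear Anal. 136 (2016), 168--194.

\bibitem{BRZ17} V. Barbu, M. R\"ockner, D. Zhang, \emph{Stochastic nonlinear Schr\"odinger equations: no blow-up in the non-conservative case}, arXiv:1409.4007.

\bibitem{dBD03} A. de Bouard, A. Debussche, \emph{The stochastic nonlinear Schr\"odinger equation in $H^1$}, Stochastic Anal. Appl. 21 (2003), 97--126.

\bibitem{dBD05} A. de Bouard, A. Debussche, \emph{Blow-up for the stochastic nonlinear Schr\"odinger equation with multiplicative noise}, Ann. Probab. 33 (2005), 1078--1110.

\bibitem{BFMZ} Z. Brze\'zniak, B. Ferrario, M. Maurelli, M. Zanella, \emph{Global well posedness and ergodic results in regular Sobolev spaces for the nonlinear Schr\"odinger equation with multiplicative noise and arbitrary power of the nonlinearity}, arXiv:2406.19214.

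\bibitem{FanWang} C. Fan, J. Wang, \emph{On blow up NLS with a multiplicative noise}, arXiv:2601.19330.

\bibitem{FGL} F. Flandoli, L. Galeati, D. Luo, \emph{Delayed blow-up by transport noise}, arXiv:2009.13005.

\bibitem{galeati} L. Galeati, \emph{On the convergence of stochastic transport equations to a deterministic parabolic one}, Stoch. Partial Differ. Equ. Anal. Comput. 8 (2020), 833--868.

\bibitem{GK} Y. Gu, T. Komorowski, \emph{Gaussian fluctuations from random Schr\"odinger equation}, arXiv:2005.14591.

\bibitem{hornung} F. Hornung, \emph{The nonlinear stochastic Schr\"odinger equation via stochastic Strichartz estimates}, J. Evol. Equ. 18 (2018), 1085--1114.

\bibitem{kato} T. Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987), 113--129.

\bibitem{KT} M. Keel, T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

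\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski, J. Szeftel, \emph{On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations}, Invent. Math. 227 (2022), 247--413.

\bibitem{MR1} A. Millet, S. Roudenko, \emph{Well-posedness of the focusing stochastic nonlinear Schr\"odinger equation: $L^2$-critical and supercritical cases}, arXiv:2511.07072.

\bibitem{MR2} A. Millet, S. Roudenko, \emph{The energy-critical stochastic nonlinear Schr\"odinger equation: well-posedness and blow-up}, arXiv:2604.14852.

\bibitem{mueller} C. Mueller, \emph{The critical parameter for the heat equation with a noise term to blow up in finite time}, Ann. Probab. 28 (2000), 1735--1746.

\bibitem{MS} C. Mueller, R. Sowers, \emph{Blowup for the heat equation with a noise term}, Probab. Theory Related Fields 97 (1993), 287--320.

\bibitem{OpenAI} OpenAI, \emph{Stable self-similar blowup for a supercritical defocusing Schr\"odinger equation on the torus}, preprint (2026), github.com/openai/math.

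\bibitem{SvW} M. Sauerbrey, J. van Winden, \emph{The Schr\"odinger equation with fluctuating nonlinearity in the energy space}, arXiv:2609.10417.

\bibitem{SZZ} M. Spitz, D. Zhang, Z. Zhao, \emph{Regularization by noise for the energy- and mass-critical nonlinear Schr\"odinger equations}, arXiv:2505.05421.

\bibitem{tao} T. Tao, \emph{Finite time blowup for an averaged three-dimensional Navier--Stokes equation}, J. Amer. Math. Soc. 29 (2016), 601--674.

\end{thebibliography}

\end{document}
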